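\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\dimv}{{\bf dim}\,}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hom}{{\rm Hom}}
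\newcommand{\Ext}{{\rm Ext}}
\newcommand{\bHom}{{\bf Hom}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\DB}{\underline{\Omega}}

\begin{document}
\title[Quiver Grassmannians of Dynkin type]
{Quiver Grassmannians of Dynkin type: normality and singular loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularities of arbitrary quiver Grassmannians of Dynkin quivers.
We prove that such a scheme is a normal local complete intersection with terminal singularities
at every point which lies on only one irreducible component. No assumption is made on the
representation or on the dimension. In particular, every irreducible quiver Grassmannian of
Dynkin type is reduced, Gorenstein and regular in codimension $2$, and has rational singularities.
On the complete intersection locus we show that all generic singularities are
quadric cones of odd dimension, and that the singularities are $k$-Du Bois as soon as the singular
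locus has codimension at least $2k+1$. It follows that smoothness and rational smoothness are
equivalent. The same results hold for module schemes of representation-directed algebras and for
Quot schemes of vector bundles on the projective line.
\end{abstract}

\maketitle

\section{Introduction}
Let $Q$ be a quiver and let $M$ be a complex representation of $Q$ of dimension vector $\bd$.
The quiver Grassmannian $\Gr_\be(M)$ is the projective scheme of subrepresentations of $M$ of
dimension vector $\be$. Every projective variety arises in this way \cite{Re}, even for a fixed
wild acyclic quiver \cite{Ri}. If $Q$ is a Dynkin quiver, then $\Gr_\be(M)$ has a cellular
decomposition \cite{CEFR} and its components have explicit desingularizations \cite{CFR3}. Still,
these schemes are often reducible and not equidimensional, and their singularities have been studied
mainly in special families (see the survey \cite{CI}).

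The model example is Feigin's degenerate flag variety $\cF^a_{n+1}$ (see \cite{Fe}). It is a normal
local complete intersection with terminal and rational singularities \cite{FF}, and it is isomorphic to
a Schubert variety \cite{CL}. Cerulli Irelli, Feigin and Reineke realized it as
$\Gr_{\dimv P}(P\oplus I)$ with $P$ projective and $I$ injective. They proved that, for any Dynkin quiver,
the varieties of this form are normal local complete intersections \cite{CFR1} and are regular in
codimension $2$ \cite{CFR2}. The paper \cite{CFR2} also determines the smooth locus of $\cF^a_{n+1}$.
The flat linear degenerations of the complete flag variety are reduced, and they are normal exactly when
they are irreducible \cite{CFFFR}. Under a condition on the supports of $P$ and $I$, the irreducible members
of minimal dimension in the family containing $\Gr_{\dimv P}(P\oplus I)$ were found recently in \cite{CFR4}.

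All these results use the special form of $P\oplus I$ or of its dimension vector.
Moreover, they concern quiver Grassmannians of the minimal dimension $\langle\be,\bd-\be\rangle$, where
$\langle\cdot,\cdot\rangle$ is the Euler form. In this dimension the defining equations are automatically
a regular sequence. We show that neither hypothesis is needed: the good local behavior
is a consequence of irreducibility alone.

\begin{thm}\label{I1}
Let $Q$ be a Dynkin quiver, let $M$ and $\be$ be arbitrary, and let $x$ be a point of the scheme
$X=\Gr_\be(M)$. The following conditions are equivalent:
\begin{enumerate}
\item $x$ lies on exactly one irreducible component of $X$;
\item $X$ is normal at $x$;
\item $X$ is a normal local complete intersection with terminal singularities at $x$.
\end{enumerate}
In particular, an irreducible quiver Grassmannian of Dynkin type is reduced, normal, Gorenstein and
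regular in codimension $2$, and it has rational singularities.
\end{thm}

Thus a cuspidal curve, a singular irreducible surface or a cone over the Segre variety
$\bP^1\times\bP^2$ is never a quiver Grassmannian of Dynkin type. We note that the theorem fails for
every connected acyclic quiver which is not Dynkin (Example \ref{nonDynkin}).

Next we describe the singular locus. For $k\ge 0$ consider the $(2k+1)$-dimensional quadric cone
\[
C_k=\{x_0y_0+\dots+x_ky_k=0\}\subset\bC^{2k+2}.
\]
We abbreviate ``local complete intersection'' to lci. The statements below about lci quiver Grassmannians
apply to all irreducible ones, by Theorem \ref{I1}, and to all those of minimal dimension.

\begin{thm}\label{I2}
Let $X$ be a quiver Grassmannian of Dynkin type. If $X$ is lci, then every irreducible component $Z$ of its singular
locus has odd codimension $2k+1$, and at a general point of $Z$ the scheme $X$ is smoothly equivalent to the
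vertex of $C_k$. For arbitrary $X$, a point is smooth if and only if it is rationally smooth.
\end{thm}

This is parallel to the description of the generic singularities of Schubert varieties of type $A$
(see \cite{Co}, \cite{Ma}) and to Deodhar's theorem on their rational smoothness \cite{De}.
Rational smoothness of orbit closures for Dynkin quivers was studied in \cite{CS}.

Recall that an lci scheme $X$ is called $k$-Du Bois if the sheaves of K\"ahler forms $\Omega^j_X$ agree
with the graded pieces $\DB^j_X$ of the Du Bois complex for $j\le k$ (see \cite{JKSY}, \cite{MOPW}, \cite{MP}).
For $k=0$ this is the usual Du Bois property. Musta\c t\u a and Popa proved that the singular locus of a
$k$-Du Bois lci has codimension at least $2k+1$ (see \cite{MP} and \cite[Theorem 3.8]{FL}).
The converse is far from true in general, but it holds in our setting.

\begin{thm}\label{I3}
An lci quiver Grassmannian of Dynkin type is $k$-Du Bois if and only if its singular locus has codimension at
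least $2k+1$. In particular, all quiver Grassmannians of Dynkin type of minimal dimension are reduced and Du Bois,
and all irreducible ones are $1$-Du Bois.
\end{thm}

Let us outline the method. Given a subrepresentation $N\subset M$, we split off the last isotypic summand
of $N$ in a directed order. This identifies the quiver Grassmannian near $N$, up to a smooth factor, with a
family of vector spaces of varying dimension over a smaller quiver Grassmannian. The non-zero vectors of the family
correspond to subrepresentations with fewer endomorphisms, so one can argue by induction. The
main difficulty is that the natural equations of the family may be too many. We replace them by
other equations, constructed from the generic subrepresentation $G$. The key point is that
$\dim\Hom(G,M/N)$ does not depend on $N$ as long as $N$ lies on only one component.

Let us mention some related work. Bobi\'nski and Skowro\'nski proved that, for the dimension vector of a
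directing module over a tame algebra, the module variety is normal if and only if it is irreducible
(see \cite{BS}, \cite{Bo}). Complete intersections among symmetric algebras were studied by Avramov \cite{Av}.
Conca and Welker \cite{CW} used an induction on symmetric algebras to show that prime Lov\'asz--Saks--Schrijver
ideals are complete intersections.

The plan of the paper is the following.\\
In Section \ref{S2} we fix the notation and collect the facts on linear schemes which we need.\\
In Section \ref{S3} we describe the local structure of quiver Grassmannians and prove Theorem \ref{I1}.\\
In Section \ref{S4} we prove Theorems \ref{I2} and \ref{I3}.\\
In Appendix A we treat module schemes and Quot schemes.\\
In Appendix B we give examples.

\section{Quiver Grassmannians and linear schemes}\label{S2}
In this section we introduce the objects used in the proofs. All schemes are separated and of
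finite type over $\bC$, and all points are closed. We do not assume schemes to be reduced, and $\Sing Y$ denotes
the set of points at which the scheme $Y$ is not smooth.

\subsection{Quiver Grassmannians.}
Our arguments do not use that the path algebra is hereditary, so we allow relations. Let $A$ be the
finite-dimensional algebra given by a quiver with admissible relations. For finite-dimensional $A$-modules we write
\[
[M,N]=\dim\Hom_A(M,N),\qquad [M,N]^1=\dim\Ext^1_A(M,N).
\]
A family of modules over a scheme $T$ is an $A\otimes\cO_T$-module which is locally free of finite rank over $\cO_T$.
The numbers $[M,N]$ and $[M,N]^1$ are upper semicontinuous in families.

The scheme $\Gr_\be(M)$ represents the functor of submodules $\cN\subset M\otimes\cO_T$ of dimension vector
$\be$ with locally free quotient. We denote by $N_x\subset M$ the submodule attached to a point $x$. The functorial
description gives
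\begin{equation}\label{tangent}
T_x\Gr_\be(M)=\Hom_A(N_x,M/N_x).
\end{equation}

\begin{dfn}
A \emph{directed class} is a totally ordered set $\cU$ of isomorphism classes of indecomposable $A$-modules with the
following properties:
\begin{enumerate}
\item for $U,V\in\cU$ one has $[U,V]=0$ if $U>V$, and $[U,V]^1=0$ if $U\le V$;
\item for each dimension vector, the direct sums of modules from $\cU$ form finitely many orbits in the module
variety, and the union of these orbits is open.
\end{enumerate}
\end{dfn}

\begin{example}\label{directed}
The following facts are standard (see \cite[Chapters VIII and IX]{ASS}). For a Dynkin quiver, and more
generally for a representation-directed algebra, all the indecomposable modules form a directed class.
For an arbitrary acyclic quiver, the indecomposable preprojective modules form a directed class.
In both cases one takes any total order refining the order given by the paths in the Auslander--Reiten quiver.
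\end{example}

From now on we fix $A$, a directed class $\cU$ and an arbitrary module $M$. Let
$\Gr^\cU_\be(M)\subset\Gr_\be(M)$ be the open subscheme of the points $x$ such that $N_x$ is a direct sum of modules
from $\cU$. In the Dynkin case this is the whole quiver Grassmannian. Each irreducible component of $\Gr^\cU_\be(M)$ has a
dense open subset on which the isomorphism class of $N_x$ is constant. We call this class the \emph{generic
submodule} of the component. All our inductions are on the number
\[
\ve(x)=[N_x,N_x],
\]
and they run over all $\be$ simultaneously. If $\ve(x)=0$, then $\be=0$ and the quiver Grassmannian is a reduced point.

\subsection{Smooth equivalence.}
Two pointed schemes are \emph{smoothly equivalent}, written $(Y,y)\sim(Y',y')$, if some pointed scheme admits smooth
pointed morphisms to both. The properties of being smooth, normal, lci or terminal at a point are open and are
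invariant under smooth equivalence. We refer to \cite{KM} for terminal singularities; they are
rational by \cite[Theorem 5.22]{KM}.

If $Y$ is lci at $y$, we put
\[
\sigma(Y,y)=\dim_yY-\dim_y\Sing Y,
\]
with $\sigma(Y,y)=\infty$ at a smooth point. This number is invariant under smooth equivalence, and the
conditions $\sigma\ge c$ are open.

We call $y$ a \emph{quadric point of type $k$} if $(Y,y)\sim(C_k,0)$. In this case $\sigma(Y,y)=2k+1$. Since the
vertex is the only singular point of $C_k$, the quadric points of type $k$ form an open subset of $\Sing Y$.

\subsection{Linear schemes.}
A \emph{linear scheme} over $B$ is a scheme $L={\rm Spec}\,{\rm Sym}\,\cG$, where $\cG$ is a coherent sheaf on $B$.
Locally on $B$ it is the scheme-theoretic kernel of a map of vector bundles. Its fibers $L_b$ are vector spaces, and
$\bC^*$ acts by scaling them. We identify $B$ with the zero section, write $0_b$ for the zero vector of $L_b$, and put
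\[
L^\circ=L\setminus B,\qquad E=L^\circ/\bC^*={\rm Proj}\,{\rm Sym}\,\cG .
\]
Let $\tilde L$ be the total space of the tautological line bundle $\cO_E(-1)$. We obtain a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix@R=16pt{E\ar[r]\ar[d]&\tilde L\ar[d]^{\pi}\\ B\ar[r]&L}}
\end{equation}
in which the horizontal maps are the zero sections, and $\pi$ is proper and restricts to an isomorphism
$\tilde L\setminus E\to L^\circ$.

By \emph{shrinking} we mean replacing $B$ by an open neighborhood of a chosen point $b$.

\begin{lem}\label{shrink}
Let $F\subset L$ be closed and $\bC^*$-stable. If $0_b\notin F$, then $F$ is empty after shrinking.
If $F$ contains no non-zero vector of $L_b$, then $F\cap L^\circ$ is empty after shrinking.
\end{lem}
\begin{proof}
The image of $F$ in $B$ equals $F\cap B$. The image of $F\cap L^\circ$ is the image of a closed subset of
$E$, which is proper over $B$. Hence both images are closed.
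\end{proof}

Let $\cV$ be a family of modules over $B$ and let $S$ be a module. The functor
$T\mapsto\Hom_{A\otimes\cO_T}(S\otimes\cO_T,\cV_T)$ on $B$-schemes is left exact in $S$. It is represented by a vector bundle
if $S$ is projective. A projective presentation shows that in general it is represented by a linear scheme
$\bHom(S,\cV)$. We define $\bHom(\cV,S)$ similarly, using injective modules.

\begin{lem}\label{bundle}
\begin{enumerate}
\item If $B$ is reduced and $[S,\cV_b]$ is constant, then $\bHom(S,\cV)$ is a vector bundle.
\item If $B$ is arbitrary and $[\cV_b,S]^1=0$ for all $b$, then $\bHom(\cV,S)$ is a vector bundle.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel of a bundle map of constant rank over a reduced scheme is a subbundle, which gives (1).
For (2), an injective resolution of $S$ gives a complex of vector bundles $\cE^0\to\cE^1\to\cE^2$ which is exact
on every fiber, and $\bHom(\cV,S)$ is the kernel of the first map. Near a point $b$ we split off
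summands of the form $\cO\xrightarrow{\sim}\cO$ until both differentials vanish at $b$. By exactness at $b$, the
remaining middle term is zero. So the kernel is the remaining summand of $\cE^0$.
\end{proof}

\subsection{Linear complete intersections.}
The next lemma is a local form of a known fact on symmetric algebras (compare \cite{Av}).

\begin{lem}\label{lci}
Let $L$ be a linear scheme over $B$ which is lci at $0_b$. After shrinking, the following holds.
The scheme $B$ is cut out by a regular sequence $f_1,\dots,f_m$ in a smooth affine variety $Z$, and
\[
L=\{(c,v)\in B\times\bC^p:\ \psi(c)v=0\},
\]
where $\psi$ is a $q\times p$ matrix of functions on $Z$ with $\psi(b)=0$. The functions $f_1,\dots,f_m$ and the entries
$\ell_1,\dots,\ell_q$ of $\psi v$ form a regular sequence on $Z\times\bC^p$ at each point of $L$. In particular, $L$ has pure
dimension $\dim B+s$, where
\[
s=p-q\ge 0.
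\]
\end{lem}
\begin{proof}
Embed a neighborhood of $b$ into a smooth affine variety $Z$ and choose minimal generators $f_i$ of the ideal of $B$ at $b$.
Choose a minimal presentation $\cO_{B,b}^q\to\cO_{B,b}^p\to\cG_b\to 0$ and lift its entries to $Z$. This gives $\psi$.
The ideal $J=(f,\ell)$ of $\cO_{Z,b}[v_1,\dots,v_p]$ is homogeneous in $v$. Let $\mathfrak m$ be the maximal ideal of
the point $0_b$. By the two minimality assumptions, the $f_i$ form a basis of $J/\mathfrak mJ$ in degree $0$, and the $\ell_j$
form a basis in degree $1$. Hence $f,\ell$ generate $J$ minimally at $0_b$. Since $L$ is lci there, they form a regular sequence.

The locus in $L$ where the sequence is not regular is closed and $\bC^*$-stable, so we remove it by Lemma \ref{shrink}.
Finally, $s\ge0$ because $B\subset L$.
\end{proof}

In the situation of Lemma \ref{lci} we define the degeneracy locus
\[
D=\{c\in B:\ {\rm rk}\,\psi(c)<q\}.
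\]
It contains $b$ if $q\ge1$. By the standard bound for maximal minors, each component of $D$ has codimension at
most $s+1$ in $B$.

\begin{lem}\label{sing}
In the situation of Lemma \ref{lci} the following holds.
\begin{enumerate}
\item If $c\in\Sing B$, then $L_c\subset\Sing L$.
\item The point $0_c$ is singular in $L$ if and only if $c\in D\cup\Sing B$.
\item One has $\sigma(L,0_b)\le\sigma(B,b)$. If $q\ge1$, then also $\sigma(L,0_b)\le 2s+1$.
\end{enumerate}
\end{lem}
\begin{proof}
A point $(c,v)$ is smooth if and only if the Jacobian matrix
$\begin{pmatrix} d_cf&0\\ *&\psi(c)\end{pmatrix}$ has rank $m+q$. The block $*$ vanishes for $v=0$. This gives (1) and (2).
The part of $L$ over $\Sing B$ is cut out by $q$ equations in $\Sing B\times\bC^p$. So if $b$ is singular, this part has dimension
at least $\dim_b\Sing B+s$ at $0_b$, which gives the first inequality in (3). The second holds because
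$D\subset\Sing L$, and $D$ has codimension at most $(s+1)+s$ in $L$.
\end{proof}

\section{The normal locus}\label{S3}
In this section we model a quiver Grassmannian locally on a linear scheme and deduce Theorem \ref{I1}.
We write $X=\Gr^\cU_\be(M)$.

\subsection{The local structure.}\label{local}
Let $x\in X$ be a point with $N_x\ne0$. We decompose $N_x=N'\oplus S$, where $S$ is the sum of all copies of the largest
indecomposable summand of $N_x$. Then
\[
[N_x,S]^1=0,\qquad [S,N']=0.
\]
The submodule $N'$ defines a point $x'\in\Gr^\cU_{\dimv N'}(M)$, and $\ve(x')<\ve(x)$. Consider the open neighborhoods
\[
X^*=\{y\in X:\ [N_y,S]^1=0\},\qquad B=\{b\in\Gr^\cU_{\dimv N'}(M):\ [S,N_b]=0\}
\]
of $x$ and $x'$. Let $\cV$ be the universal quotient on $B$, so that $\cV_b=M/N_b$, and put
\[
H=\bHom(S,\cV).
\]
A point of $H$ is a pair $(b,g)$ with $g:S\to M/N_b$. If $g$ is injective, then the preimage of $g(S)$ in $M$ has dimension vector
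$\be$. It defines a point $y=\rho(b,g)$ of $\Gr_\be(M)$, and we have exact sequences
\begin{equation}\label{ses}
0\to N_b\to N_y\to S\to0,\qquad 0\to S\to\cV_b\to M/N_y\to0.
\end{equation}
The first sequence splits if and only if $g$ lifts to a map $S\to M$.

Let $H^*\subset H$ be the open subscheme where $g$ is injective and $\rho(b,g)\in X^*$. The inclusion
$\iota:S\subset N_x\subset M$ gives a point $(x',\iota)\in H^*$ with $\rho(x',\iota)=x$.

\begin{prop}\label{structure}
After shrinking $B$ around $x'$, the following holds.
\begin{enumerate}
\item The morphism $\rho$ identifies $H^*$ with an open subscheme of a vector bundle over $X^*$ with fibers $\Hom_A(N_y,S)$.
\item There is a linear scheme $L$ over $B$ such that $H=\Hom_A(S,M)\times L$ and the point $(x',\iota)$ corresponds to
$(\iota,0_{x'})$. Hence $(X,x)\sim(L,0_{x'})$.
\item Let $v\in L_{x'}$ be non-zero and let $W$ be a neighborhood of $x$. Then there is a point $y\in W$ of the form
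$y=\rho(x',g)$ such that $(L,v)\sim(X,y)$ and $\ve(y)<\ve(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Over any test scheme $T$, consider a family of submodules $\cN'\subset M\otimes\cO_T$ together with a fiberwise injective map
$S\otimes\cO_T\to(M\otimes\cO_T)/\cN'$. Such a pair is the same as a family of submodules $\cN\subset M\otimes\cO_T$ together with a surjection
$\cN\to S\otimes\cO_T$: one recovers $\cN'$ as the kernel. Hence $H^*$ is open in $\bHom(\cN,S)$, where $\cN$ is now the universal
submodule on $X^*$. This is a vector bundle by Lemma \ref{bundle}(2).

(2) Write $H$ as the kernel of a map of vector bundles $\cE^0\to\cE^1$. Composition with $M\to\cV_b$ defines a map from the trivial bundle
with fiber $\Hom_A(S,M)$ to $H$. It is injective on all fibers because $[S,N_b]=0$. So its image is a subbundle of $\cE^0$
contained in $H$. We choose a complementary subbundle near $x'$ and let $L$ be its intersection with $H$.

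(3) For general $t\in\bC^*$ the point $(x',\iota+tv)$ lies in $H^*$, and its image $y$ lies in $W$.
By (1) and (2) we have $(X,y)\sim(L,tv)\simeq(L,v)$. The map $\iota+tv$ does not lift to $M$, so the sequence
$0\to N'\to N_y\to S\to0$ does not split. This gives $[S,N_y]<[S,N'\oplus S]$. Also $[N',N_y]\le[N',N'\oplus S]$. Therefore
\[
\ve(y)\le[N',N_y]+[S,N_y]<[N'\oplus S,N'\oplus S]=\ve(x).\qedhere
\]
\end{proof}

We note that the proposition remains true if $B$ is shrunk further.

\subsection{Points on a single component.}
Let us call a point $y$ of a scheme $Y$ \emph{good} if $Y$ is lci, normal and terminal at $y$ and $\sigma(Y,y)\ge3$.
This condition is open and invariant under smooth equivalence.

\begin{lem}\label{terminal}
In the situation of Lemma \ref{lci}, assume that $L$ is irreducible, that $L_b\ne0$, and that all points of $B$ and
of $L^\circ$ are good. Then all points of $L$ are good.
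\end{lem}
\begin{proof}
The zero section is a proper closed subset of $L$, so $s\ge1$. The general fiber of $L\to B$ has dimension $s$, while the fibers
over $D$ have dimension at least $s+1$. Thus the part of $L$ over $D$ is a proper closed subset. If $D$ is non-empty, we obtain
\[
\dim D+s+1\le\dim L-1,
\]
so that $D$ has codimension at least $s+2\ge3$ in $L$. By Lemma \ref{sing}(2) and the assumptions on $B$ and $L^\circ$,
we have $\sigma\ge3$ on all of $L$. Since $L$ is lci, it is normal by Serre's criterion.

Now consider the square \eqref{square}. The map $L^\circ\to E$ is smooth and surjective, and $\tilde L$ is a line bundle over
$E$. Hence $E$ and $\tilde L$ are irreducible, normal and terminal. Let ${\rm Bl}$ be the blow-up of $\bC^p$ at the origin, with exceptional
divisor $E_0$. Its canonical divisor is $(p-1)E_0$. The scheme $\tilde L\subset B\times{\rm Bl}$ has codimension $q$, and it is the
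zero scheme of the section $\psi v$ of $\cO(-E_0)^{\oplus q}$. The adjunction formula for $L$ and for $\tilde L$ gives
\[
K_{\tilde L}=\pi^*K_L+(p-1-q)E=\pi^*K_L+(s-1)E.
\]
Take an exceptional prime divisor over $L$. If it is exceptional over $\tilde L$, then its discrepancy is positive, because $\tilde L$ is
terminal and $s-1\ge0$. Otherwise it is $E$. The image $B$ of $E$ has codimension $s$ in $L$, so in this case $s\ge2$ and the
discrepancy $s-1$ is again positive. Thus $L$ is terminal.
\end{proof}

The two statements of the next theorem are proved together, since each is used in the induction step for the other.

\begin{thm}\label{main}
Assume that $x\in X$ lies on exactly one irreducible component of $X$. Let $n$ be the dimension of this component and let $G$ be its
generic submodule. Then
\begin{enumerate}
\item[(a)] $x$ is a good point of $X$;
\item[(b)] $[G,M/N_x]=n$.
\end{enumerate}
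\end{thm}
\begin{proof}
We use induction on $\ve(x)$. The case $\ve(x)=0$ is trivial, so we adopt the notation of subsection \ref{local}.

\emph{Step 1: irreducibility.} Choose an irreducible open neighborhood $W\subset X^*$ of $x$. We note that $[G,S]^1=0$ by the
definition of $X^*$. By Proposition \ref{structure}(1), the open subset $\rho^{-1}(W)\subset H$ is irreducible of dimension $n+[G,S]$.
Its image in $L$ is an irreducible open neighborhood of $0_{x'}$. The components of $L$ are $\bC^*$-stable, so by Lemma \ref{shrink}
we can remove those which do not contain $0_{x'}$. Then $L$, $H$ and $B$ are irreducible, and
\begin{equation}\label{dimH}
\dim H=n+[G,S].
\end{equation}
Let $n'=\dim B$ and let $G'$ be the generic submodule of $B$. We shrink $B$ so that $\ve(b)\le\ve(x')$ for all $b\in B$.
By induction, all points of $B$ are good, and
\begin{equation}\label{rankF}
[G',\cV_b]=n'\quad\text{for all }b\in B.
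\end{equation}

Both maps $\rho^{-1}(W)\to W$ and $\rho^{-1}(W)\to B$ are dominant. So the first sequence in \eqref{ses}, taken at a general point of
$\rho^{-1}(W)$, has the form
\begin{equation}\label{generic}
0\to G'\to G\to S\to0.
\end{equation}
Put $h(b)=[G,\cV_b]$. We apply $\Hom_A(G,-)$ to the second sequence in \eqref{ses}. Since $[G,S]^1=0$, we get
\begin{equation}\label{h}
[G,M/N_y]=h(b)-[G,S]\quad\text{whenever }y=\rho(b,g).
\end{equation}
The right hand side does not depend on $g$.

\emph{Step 2: the case $L_{x'}=0$.} By Nakayama's lemma, $L=B$ after shrinking. Hence $(X,x)\sim(B,x')$ and (a) holds.
Moreover $H=\Hom_A(S,M)\times B$, so every $g$ lifts to $M$ and the sequence \eqref{generic} splits. Using \eqref{rankF} and \eqref{dimH}
we find
\[
h(x')=[G',\cV_{x'}]+[S,\cV_{x'}]=n'+[S,M]=\dim H=n+[G,S].
\]
Now \eqref{h} gives (b). In the remaining steps we assume that $L_{x'}\ne0$.

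\emph{Step 3: the function $h$ is constant.} Take a non-zero $v\in L_{x'}$ and a point $y=\rho(x',g)\in W$ as in
Proposition \ref{structure}(3). By induction, (a) and (b) hold at $y$. Formula \eqref{h} at $y$ gives
\[
h(x')=n+[G,S],
\]
and the same formula at $x=\rho(x',\iota)$ proves (b) for $x$.

Since $W$ is irreducible and is normal at $y$, it is generically smooth. By \eqref{tangent}, a general point $z\in W$ satisfies
$[G,M/N_z]=\dim T_zX=n$. So by \eqref{h} the generic value of $h$ on $B$ is also $n+[G,S]$. The function $h$ is upper semicontinuous. Hence,
after shrinking,
\begin{equation}\label{rankE}
[G,\cV_b]=n+[G,S]\quad\text{for all }b\in B.
\end{equation}

\emph{Step 4: new equations for $H$.} The scheme $B$ is reduced. By \eqref{rankE}, \eqref{rankF} and Lemma \ref{bundle}(1), the linear schemes
\[
\cE=\bHom(G,\cV),\qquad \cF=\bHom(G',\cV)
\]
are vector bundles of ranks $n+[G,S]$ and $n'$. By left exactness, the sequence \eqref{generic} identifies $H$ with the
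scheme-theoretic kernel of the restriction map $\cE\to\cF$. So $H$ is locally cut out by $n'$ equations in the total space of $\cE$. This
total space is lci, because $B$ is, and it is irreducible of dimension $n'+n+[G,S]$. By \eqref{dimH}, the codimension of $H$ in it is exactly $n'$.
Thus the equations form a regular sequence. We conclude that $H$, and hence $L$, is lci.

\emph{Step 5: conclusion.} The argument of Step 3 applies to every non-zero $v\in L_{x'}$ and shows that it is a good point of $L$.
By Lemma \ref{shrink}, all points of $L^\circ$ are good after shrinking. Now Lemmas \ref{lci} and \ref{terminal} show that
$0_{x'}$ is a good point of $L$. This proves (a).
\end{proof}

\begin{cor}
Theorem \ref{I1} holds.
\end{cor}
\begin{proof}
We take for $\cU$ the class of all indecomposable representations. Theorem \ref{main} shows that (1) implies (3) and gives regularity
in codimension $2$. Clearly (3) implies (2), and (2) implies (1) because a normal local ring is a domain. Finally, lci
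schemes are Gorenstein and terminal singularities are rational.
\end{proof}

\begin{cor}
A quiver Grassmannian of Dynkin type is generically reduced. Its non-normal locus is the union of the pairwise intersections
of its irreducible components. In particular, every embedded component lies in such an intersection.
\end{cor}

\begin{rem}
The characteristic of the field plays a role only in the assertions on terminal and rational singularities. If one omits the word
``terminal'' from the definition of a good point, the proof of Theorem \ref{main} works over any algebraically closed field.
\end{rem}

\section{Singular locus and the Du Bois complex}\label{S4}
In this section we study $X=\Gr^\cU_\be(M)$ at its lci points, which may lie on several components. By Theorem \ref{main}, these points
include all points lying on only one component. For a path algebra they also include all points where $X$ has dimension
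$\langle\be,\bd-\be\rangle$. Indeed, $\Gr_\be(M)$ is the zero scheme of a section of a vector bundle on a product of
Grassmannians, and this number is its expected dimension (see \cite{CFR1}).

If $X$ is lci at $x$ and $N_x\neq 0$, then the linear scheme $L$ of Proposition \ref{structure} is lci at $0_{x'}$. So Lemma \ref{lci}
applies with $b=x'$. We use its notation $p,q,s,\psi,D$, and we note that $B$ and $L$ are then lci everywhere.

\subsection{Generic singularities.}
\begin{lem}\label{quadric}
In the situation of Lemma \ref{lci}, assume that $q\ge1$ and that all non-zero vectors of $L_b$ are smooth points of $L$.
Then $0_b$ lies in the closure of the set of quadric points of type $s$.
\end{lem}
\begin{proof}
We have $L_b=\bC^p$ with $p\ge q\ge1$. By Lemma \ref{sing}(1) and Lemma \ref{shrink} we may assume that $B$ and $L^\circ$ are smooth.
Let $D_0$ be a component of $D$ through $b$ and let $c$ be a general point of $D_0$, so that $\psi$ has constant rank $q-r$ on $D_0$ near $c$.
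Here $r\ge1$. By row and column operations near $c$, we replace $\psi$ by an $r\times(r+s)$ matrix $\psi'$ which defines the same linear scheme
and vanishes on $D_0$.

For every non-zero $v\in\bC^{r+s}$ the scheme $L$ is smooth of codimension $r$ in $B\times\bC^{r+s}$ at $(c,v)$. Since $\psi'(c)=0$,
this means that the linear map
\[
\bC^r\otimes\bC^{r+s}\to T^*_cB,\qquad \lambda\otimes v\mapsto d_c(\lambda^t\psi'v),
\]
does not vanish on any non-zero decomposable tensor. The decomposable tensors form a closed cone of dimension $2r+s-1$. So the rank of
the map is at least $2r+s-1$. The entries of $\psi'$ vanish on $D_0$, and therefore
\[
2r+s-1\le{\rm codim}_BD_0\le s+1.
\]
Hence $r=1$, and the entries $x_0,\dots,x_s$ of $\psi'$ have independent differentials at $c$. Thus $L$ is given near $0_c$ by the equation
$x_0v_0+\dots+x_sv_s=0$, and $0_c$ is a quadric point of type $s$. Such points are dense in $D_0$.
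\end{proof}

\begin{thm}\label{gensing}
Let $Y$ be the lci locus of $X$. The quadric points form a dense open subset of $\Sing Y$. In particular, every irreducible
component of $\Sing Y$ has odd codimension in $Y$.
\end{thm}
\begin{proof}
We show by induction on $\ve(x)$ that every singular lci point $x$ lies in the closure of the set of quadric points. This property is invariant under
smooth equivalence, because smooth morphisms are open. So it suffices to prove it for the singular point $0_{x'}$ of $L$.

If $q=0$, then $L=B\times\bC^p$ and we apply the induction hypothesis to $x'$. Suppose that $q\ge 1$ and that some non-zero $v\in L_{x'}$ is
singular. By Proposition \ref{structure}(3) and induction, $v$ lies in the closure of the set of quadric points of $L$. This closure is
$\bC^*$-stable, so it contains $0_{x'}$. The remaining case is Lemma \ref{quadric}.
\end{proof}

\subsection{Rational smoothness.}
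Recall that $X$ is \emph{rationally smooth} at $x$ if, for some $n$ and all $y$ near $x$ in the classical topology, the local homology
$H_i(X,X\setminus y;\bQ)$ is $\bQ$ for $i=2n$ and is zero otherwise. This condition depends only on the underlying topological space
and is invariant under smooth equivalence.

\begin{cor}\label{ratsm}
The scheme $X$ is smooth at $x$ if and only if it is rationally smooth at $x$.
\end{cor}
\begin{proof}
Assume that $X$ is rationally smooth at $x$. Then all components through $x$ have dimension $n$. Their fundamental classes are linearly
independent in $H_{2n}(X,X\setminus x;\bQ)$, so there is only one such component. By Theorem \ref{main}, $X$ is lci with $\sigma\ge3$ near $x$.

If $x$ were singular, then by Theorem \ref{gensing} every classical neighborhood of $x$ would contain a quadric point of some type $k\ge1$.
The link of the vertex of $C_k$ is the unit tangent bundle of $S^{2k+1}$, which has the rational homology of $S^{2k}\times S^{2k+1}$.
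So such a point is not rationally smooth, a contradiction. The converse is clear.
\end{proof}

Theorem \ref{gensing} and Corollary \ref{ratsm} together give Theorem \ref{I2}.

\subsection{The Du Bois complex.}
For a scheme $Y$ let $\DB^j_Y$ be the $j$-th graded piece of the Du Bois complex of $Y_{\rm red}$, shifted so that it
equals $\Omega^j_Y$ for smooth $Y$. It is a bounded complex with coherent cohomology in non-negative degrees. We use
the following standard properties (see \cite{DB}, \cite{HJ}):
\begin{itemize}
\item there is a functorial morphism $\Omega^j_Y\to\DB^j_Y$;
\item the complexes $\DB^j_Y$ commute with \'etale base change and satisfy the K\"unneth formula for products with affine spaces;
\item the functor $Y\mapsto R\Gamma(Y,\DB^j_Y)$ takes abstract blow-up squares, such as \eqref{square}, to homotopy cartesian squares;
\item if $Y$ is projective, then $\mathbb H^i(Y,\DB^j_Y)={\rm gr}_F^jH^{i+j}(Y,\bC)$, where $F$ is the Hodge filtration.
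\end{itemize}

Let $\bL^j_Y$ be the $j$-th derived exterior power of the cotangent complex of $Y$; it is functorial in $Y$. If $Y$ is lci and is
given by an ideal $\cJ$ in a smooth variety $Z$, then $\bL^j_Y$ is the complex of vector bundles
\begin{equation}\label{cot}
{\rm Sym}^j(\cJ/\cJ^2)\to{\rm Sym}^{j-1}(\cJ/\cJ^2)\otimes\Omega^1_Z\to\dots\to\Omega^j_Z|_Y,
\end{equation}
placed in degrees $-j,\dots,0$. Its cohomology in degree $0$ is $\Omega^j_Y$.

We say that an lci scheme $Y$ satisfies $(D_k)$ if the composite $\bL^j_Y\to\Omega^j_Y\to\DB^j_Y$ is a quasi-isomorphism for $0\le j\le k$.
In this case $\bL^j_Y$ has no cohomology in negative degrees, so both arrows are quasi-isomorphisms and $Y$ is $k$-Du Bois. In particular,
$Y$ is reduced. The complexes $\bL^j_Y$ also commute with \'etale base change and satisfy the K\"unneth formula. Hence $(D_k)$ is an open
condition which is invariant under smooth equivalence.

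\begin{lem}\label{descent}
In the situation of Lemma \ref{lci}, let $k\le s$. If $B$ and $L^\circ$ satisfy $(D_k)$, then so does $L$.
\end{lem}
\begin{proof}
The schemes $E$ and $\tilde L$ satisfy $(D_k)$, since $L^\circ$ does. Fix $j\le k$ and put $\Phi(Y)=R\Gamma(Y,\bL^j_Y)$.
It suffices to show that $\Phi$ takes the square \eqref{square} to a homotopy cartesian square. Indeed, the map
$\Phi(Y)\to R\Gamma(Y,\DB^j_Y)$ is a quasi-isomorphism for $Y=B,E,\tilde L$. It is then a quasi-isomorphism for the affine scheme $L$ as well.

The action of $\bC^*$ gives weight decompositions $\Phi(Y)=\bigoplus_w\Phi(Y)_w$, where the coordinates $v_i$ have weight $1$.
The complexes $\Phi(B)$ and $\Phi(E)$ have weight $0$. Locally over $E$ we have $\tilde L=E\times\bC$ with a coordinate $u$ of weight $1$, and
\[
\bL^j_{\tilde L}=\bL^j_E[u]\oplus\bL^{j-1}_E[u]\,du.
\]
The open subset $L^\circ$ is obtained by inverting $u$. Therefore
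\[
\Phi(\tilde L)_w=0\ \ (w<0),\qquad \Phi(\tilde L)_0=\Phi(E),\qquad \Phi(\tilde L)_w=\Phi(L^\circ)_w\ \ (w>0).
\]
Now we compute $\bL^j_L$ by \eqref{cot}, using the embedding $L\subset Z\times\bC^p$. The equations $f_i$ and the forms on $Z$ have weight $0$, while
the $\ell_i$ and the $dv_i$ have weight $1$. So the terms of $\bL^j_L$ are graded projective modules generated in weights $0,\dots,j$, and
\[
\Phi(L)_w=0\ \ (w<0),\qquad\Phi(L)_0=\Phi(B).
\]

It remains to prove that $\Phi(L)_w\to\Phi(L^\circ)_w$ is a quasi-isomorphism for $w>0$. Equivalently, the local cohomology of $\bL^j_L$
along the zero section must vanish in positive weights. The local cohomology of $\cO(B)[v_1,\dots,v_p]$ along $\{v=0\}$ lies in weights at most $-p$.
The Koszul complex of $\ell_1,\dots,\ell_q$ resolves $\cO(L)$ over this ring, and its generators have weights at most $q$. So the local
cohomology of $\cO(L)$ lies in weights at most $q-p=-s$. Hence that of $\bL^j_L$ lies in weights at most $j-s\le0$.
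\end{proof}

\begin{thm}\label{DuBois}
If $X$ is lci at $x$ and $\sigma(X,x)\ge2k+1$, then $X$ satisfies $(D_k)$ near $x$.
\end{thm}
\begin{proof}
We use induction on $\ve(x)$ and prove the statement for the point $0_{x'}$ of $L$. By Lemma \ref{sing}(3) we have $\sigma(B,x')\ge2k+1$.
So $B$ satisfies $(D_k)$ after shrinking. If $q=0$, then $L=B\times\bC^p$ and we are done.

Let $q\ge1$. Then Lemma \ref{sing}(3) gives $2k+1\le2s+1$, that is, $k\le s$. The locus $\sigma\ge2k+1$ in $L$ is open, $\bC^*$-stable and contains
$0_{x'}$, so it contains $L_{x'}$. By Proposition \ref{structure}(3) and induction, $L$ satisfies $(D_k)$ at all non-zero vectors of $L_{x'}$.
By Lemma \ref{shrink}, $L^\circ$ satisfies $(D_k)$ after shrinking. Now we apply Lemma \ref{descent}.
\end{proof}

\begin{cor}
Theorem \ref{I3} holds.
\end{cor}
\begin{proof}
One implication is Theorem \ref{DuBois} and the other is the bound of Musta\c t\u a and Popa quoted in the introduction. For the last sentence of the theorem,
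we note that $\sigma\ge1$ on the lci locus by Theorem \ref{gensing}, and that $\sigma\ge3$ in the irreducible case by Theorem \ref{main}.
\end{proof}

\begin{cor}
Let $X$ be an lci quiver Grassmannian of Dynkin type whose singular locus has codimension at least $2k+1$. Then for $j\le k$
\[
H^j(X,\Omega^j_X)\simeq H^{2j}(X,\bC),\qquad H^i(X,\Omega^j_X)=0\ \text{ for }i\ne j.
\]
In particular, this holds for $j=0,1$ whenever $X$ is irreducible, for example for all degenerate partial flag varieties of type $A$.
\end{cor}
\begin{proof}
By \cite{CEFR}, $X$ has a cellular decomposition. So its odd cohomology vanishes and $H^{2j}(X,\bC)$ has Hodge type $(j,j)$.
By Theorem \ref{DuBois} we have $H^i(X,\Omega^j_X)={\rm gr}^j_FH^{i+j}(X,\bC)$.
\end{proof}

\section{Appendix A: module schemes and Quot schemes.}
Theorems \ref{main}, \ref{gensing} and \ref{DuBois} were proved for an arbitrary directed class. Here we list some further cases which they cover.

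\begin{thm}
The equivalence in Theorem \ref{I1}, Theorem \ref{I2} and the criterion in Theorem \ref{I3} hold for each of the following schemes:
\begin{enumerate}
\item $\Gr_\be(M)$, where $M$ is any module over a representation-directed algebra;
\item $\Gr_\be(M)$, where $M$ is a preprojective or a preinjective representation of any acyclic quiver;
\item the scheme ${\rm mod}_A(\be)$ of modules of dimension vector $\be$ over a representation-directed algebra $A$;
\item the Quot scheme of quotients of given rank and degree of any vector bundle $\cM$ on $\bP^1$.
\end{enumerate}
\end{thm}
\begin{proof}
Case (1) follows from Example \ref{directed}. So does the preprojective part of (2), since a submodule of a preprojective
module is preprojective. The preinjective part follows from the isomorphism $\Gr_\be(M)\simeq\Gr_{\bd-\be}(M^*)$, where $M^*$ is the dual
representation of the opposite quiver.

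For (3), choose an injective module $I$ into which every module of dimension vector $\be$ embeds. Consider the scheme of pairs consisting
of a point $N\in{\rm mod}_A(\be)$ and an embedding $N\to I$. It is open in a vector bundle over ${\rm mod}_A(\be)$, and it is a principal
$\prod_iGL_{e_i}$-bundle over $\Gr_\be(I)$. Both projections are smooth and surjective with irreducible fibers. So they induce bijections on
irreducible components and preserve all the local properties in question. Hence (3) follows from (1).

For (4), choose $m$ such that $H^1(\cG(m-1))=0$ for $\cG=\cM$ and for all the kernels and quotients parametrized by the Quot scheme.
Beilinson's equivalence \cite{Be} sends a sheaf with this vanishing property to the representation
$H^0(\cG(m-1))\rightrightarrows H^0(\cG(m))$ of the Kronecker quiver. It restricts to an exact equivalence, compatible with flat families,
between such sheaves and the representations without preinjective summands. The bundle $\cM$ goes to a preprojective representation $M$.
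Thus the Quot scheme is the open subscheme of some $\Gr_\be(M)$ where $M/N$ has no preinjective summand, and (4) follows from (2).
\end{proof}

The Quot schemes in (4) are often reducible; the components of their locally free loci are studied in \cite{LL}.

\section{Appendix B: examples.}
For the equioriented quiver $1\to2\to\dots\to n$ we denote by $R_{i,j}$ the indecomposable representation supported on
the vertices $i,\dots,j$.

\begin{example}
All the cones $C_k$ occur in Theorem \ref{I2}. Take $n=2$, $M=R_{1,1}\oplus R_{1,2}^{k+1}\oplus R_{2,2}$ and $\be=(1,k+1)$. Then $\Gr_\be(M)$
is the hypersurface $x_0y_0+\dots+x_ky_k=0$ in $\bP^{k+1}\times\bP^{k+1}$. It has one singular point, which is a quadric point of type $k$.
For $k=0$ this is a union of two lines, and for $k=1$ it is the degenerate flag variety $\cF^a_3$.
\end{example}

\begin{example}
An irreducible singular quiver Grassmannian need not have minimal dimension. Take $n=3$,
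$M=R_{1,1}\oplus R_{1,2}^2\oplus R_{2,3}^2$ and $\be=(1,2,1)$. Then $\langle\be,\bd-\be\rangle=3$. The map $N\mapsto N_3$ makes
$\Gr_\be(M)$ a fiber bundle over $\bP^1$ with fiber $\cF^a_3$. So $\Gr_\be(M)$ is irreducible of dimension $4$ and is singular along a curve.
The generic submodule is $G=R_{1,2}\oplus R_{2,3}$. At a singular point we have
\[
N\simeq R_{1,1}\oplus R_{2,2}^2\oplus R_{3,3},\qquad M/N\simeq R_{1,1}^2\oplus R_{2,2}\oplus R_{2,3}.
\]
Here $[N,M/N]=5$, while $[G,M/N]=4$, in agreement with Theorem \ref{main}(b).
\end{example}

\begin{example}
Where several components meet, a quiver Grassmannian need not be lci. For $n=2$, $M=R_{1,1}^2\oplus R_{1,2}\oplus R_{2,2}$ and $\be=(2,1)$,
it is the union of a plane and a line meeting in a point. Theorems \ref{gensing} and \ref{DuBois} make no assertion at such points.
\end{example}

\begin{example}\label{nonDynkin}
Let $Q$ be a connected acyclic quiver which is not Dynkin. It contains an extended Dynkin subquiver. Let $R$ be a homogeneous simple regular
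representation of this subquiver, and let $M$ be a non-split extension of $R$ by itself. A subrepresentation of $M$ of dimension vector $\dimv R$
has defect zero and no preinjective summand. So it is regular, and hence equal to $R$. Thus $\Gr_{\dimv R}(M)$ has one point. Its tangent space
$\Hom(R,R)$ is non-zero, so the scheme is irreducible and not reduced. Hence Theorem \ref{I1} characterizes the Dynkin quivers among the
connected acyclic ones.
\end{example}

\end{document}
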